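\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\view}{\mathit{view}}
\newcommand{\state}{\mathit{state}}
\newcommand{\Safe}{\mathit{Safe}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\nd}{\mathit{node}}
\newcommand{\rest}{\mathit{rest}}
\newcommand{\brk}{\mathit{brk}}
\newcommand{\type}{\mathit{type}}
\newcommand{\init}{\mathit{init}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\pref}{\sqsubseteq}

\begin{document}

\title{Asynchronous Games with Several Environment Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study distributed control with causal memory when all nondeterminism
is located at designated processes, the environment players. The other
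processes may form arbitrary networks. Call two environment players
adjacent if they communicate directly or through such a network. We show
that control for safety and termination objectives is decidable when the
resulting graph is a forest, and undecidable for every graph with a
cycle. Tree architectures are the special case where every process is an
environment player. As a consequence, bounded Petri games are decidable
with two environment players and any number of system players, and
undecidable with three environment players. This settles the decidability
question raised by Finkbeiner and Olderog for every number of environment
players.
\end{abstract}

\section{Introduction}

A distributed controller must base each decision on the information
available where that decision is taken. In the model of Pnueli and
Rosner~\cite{PR90} this makes synthesis undecidable for almost all
architectures. Controllers with \emph{causal memory} are better informed:
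processes that synchronize tell each other everything they know. Genest,
Gimbert, Muscholl and Walukiewicz~\cite{GGMW13} proved that control of
Zielonka automata with causal memory is decidable when the communication
graph is a tree, and asked what happens for other graphs.
Gimbert~\cite{Gim22} later showed that the general problem is undecidable.

Instead of restricting who may talk to whom, one can restrict where
nondeterminism comes from. This is the approach of the \emph{Petri games}
of Finkbeiner and Olderog~\cite{FO17}. There the \emph{environment
players} make arbitrary choices, while the \emph{system players} must be
controlled so that none of them ever has two possible moves at once. With
one environment player the problem is decidable, however the system
players communicate. But then all information has a single source, so two
independent users or sensors cannot be modeled. The case of two or more
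environment players is the first open problem listed in~\cite{FO17}. It is
now known that sufficiently many of them lead to
undecidability~\cite{Gim22,Han23}. To our knowledge, the cases of two and
of three have remained open.

In this paper we give a criterion that combines the two approaches. The
\emph{environment graph} of a game has the environment players as
vertices. Two of them are adjacent if the communication graph joins them
by a path whose inner vertices are system processes. We prove the
following.
\begin{itemize}
\item Control is decidable for games whose environment graph is a forest
  (Theorem~\ref{th:upper}).
\item For every graph $H$ with a cycle, control is undecidable for games
  whose environment graph is a subgraph of $H$ (Theorem~\ref{th:lower}).
\item Bounded Petri games with at most $k$ environment players are
  decidable if and only if $k\le2$ (Theorem~\ref{th:petri}).
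\end{itemize}
The first two results hold for global safety objectives, with or without
termination.

The first result contains the decidability theorem of~\cite{GGMW13}, and
it allows each edge of the tree to be replaced by any network of system
processes. For instance, a server may reach each client through bounded
buffers, routers and shared caches. With two environment players the
communication graph is completely arbitrary, and there is no bound on how
long the two may run in parallel.

The algorithm rests on a replacement lemma. The behavior of a group of
processes with one environment player has one of finitely many types, and
inside any strategy it can be exchanged for any other behavior of the same
type. For undecidability we show that three environment players who
exchange messengers generate a grid of hyperbolic shape.

\medskip
\noindent\textit{Related work.}
Decidability on trees was extended to local $\omega$-regular objectives
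in~\cite{MW14} and to tree-like architectures in~\cite{LMP26}. Other
decidable classes are co-graph alphabets~\cite{GLZ04}, connectedly
communicating plants~\cite{MTY05} and decomposable games~\cite{Gim17}.
These results constrain the communication of all processes, and they do
not ask controllers to be deterministic.

Petri games are known to be decidable with one environment
player~\cite{FO17,FGHO22}, with one system player~\cite{FG17}, and with
four players in total~\cite{Han23}. Hannibal~\cite{Han23} proves
undecidability with six players that switch between the two roles.
Translations between Petri games and control of Zielonka automata appear
in~\cite{BFH19}. The game model we use is essentially that of Adsul and
Jain~\cite{AJ24}.

Several ideas below come from these works. Letting a process simulate a
leaf by means of finite plans is the method of~\cite{GGMW13}. Running the
system players as far as possible before the environment moves is the
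method of~\cite{FO17,FGHO22}. Cutting and pasting strategies is used
in~\cite{GLZ04,Gim17}, and encoding a tiling in the decisions of the
controllers in~\cite{Gim22}. Gimbert's grid is the product of two
independent counters. Ours comes from a different mechanism, suggested by
the indistinguishability arguments of Fischer, Lynch and
Paterson~\cite{FLP85} and by the ping-pong communication of~\cite{ABD95}.
Simulating a Turing machine on a hyperbolic grid goes back to
Robinson~\cite{Rob78}.

\medskip
\noindent\textit{Organization of the paper.}
Section~\ref{sec:def} defines the games. Sections~\ref{sec:upper}
and~\ref{sec:lower} prove the two halves of the criterion, and
Section~\ref{sec:petri} treats Petri games.

\section{Basic definitions and observations}\label{sec:def}

\subsection{Zielonka automata and strategies}

Let $\PP$ be a finite set of processes and $\Sigma$ a finite set of
actions, each with a nonempty domain $\dom(a)\subseteq\PP$. Letters with
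disjoint domains are \emph{independent}. A \emph{trace} is a word up to
commutation of adjacent independent letters~\cite{DR95}. Its occurrences
of letters, called \emph{events}, are partially ordered, and its prefixes
are the downward closed sets of events. We write $u\pref v$ for the prefix
relation and $\dom(u)$ for the set of processes occurring in $u$. Traces
with disjoint domains are independent. The \emph{past} of an event is the
least prefix containing it. For $D\subseteq\PP$, the trace $\view_D(u)$ is
the least prefix of $u$ containing all events that involve a process of
$D$.

A (nondeterministic) \emph{Zielonka automaton} has a finite set $S_p$ of
states for each process $p$, and a relation
$\delta_a\subseteq S_{\dom(a)}\times S_{\dom(a)}$ for each action $a$,
where $S_D=\prod_{p\in D}S_p$. A \emph{transition} of $a$ is a triple
$(a,s,s')$ with $(s,s')\in\delta_a$, and its domain is $\dom(a)$. The
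action $a$ is \emph{enabled} in $s\in S_\PP$ if one of its transitions
starts in $s_{\dom(a)}$. We regard runs as traces of transitions, and
write $\state(u)$ for the state reached by a run $u$.

In a play, the environment schedules enabled actions and the participants
of each action choose its transition.

\begin{definition}
A \emph{strategy} from a state $s$ is a nonempty prefix-closed set $\s$ of
finite runs from $s$, called \emph{plays}, such that:
\begin{description}
\item[(S1)] if $u\in\s$ and $a$ is enabled in $\state(u)$, then
  $ut\in\s$ for exactly one transition $t$ of $a$;
\item[(S2)] if $ut,ut'\in\s$ and $t,t'$ are independent, then
  $utt'\in\s$.
\end{description}
We write $\Reach(\s)=\{\state(u)\mid u\in\s\}$.
\end{definition}

By (S2), if $uv,uw\in\s$ and $v,w$ are independent then $uvw\in\s$. So the
transition chosen for $a$ after $u$ depends only on $\view_{\dom(a)}(u)$.
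This is causal memory. Conversely, every rule that chooses transitions
from this view generates a strategy. We will also define strategies step
by step, using auxiliary data. The result is a strategy provided that
swapping two independent steps changes neither their transitions nor the
resulting data.

A \emph{$Q$-strategy}, for $Q\subseteq\PP$, is a strategy of the automaton
restricted to the processes of $Q$ and to the actions with domain
contained in $Q$. If $u\in\s$ then $\s/u=\{v\mid uv\in\s\}$ is a strategy,
and $\s|_Q=\{v\in\s\mid\dom(v)\subseteq Q\}$ is a $Q$-strategy.

\subsection{The control problem}

Fix a set $E\subseteq\PP$ of \emph{environment players}. The other
processes are \emph{system processes}. A state is \emph{deterministic} if
any two distinct enabled actions that share a process also share a process
of $E$. A strategy, or a $Q$-strategy, is deterministic if all the states
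it reaches are deterministic in the corresponding automaton.

\begin{definition}
A \emph{game} consists of a Zielonka automaton, a set $E$ of environment
players, a set $I$ of initial states, and a set $\Safe$ of deterministic
states. A strategy $\s$ is \emph{safe} if $\Reach(\s)\subseteq\Safe$. The
\emph{safety problem} asks for a safe strategy from some state of $I$. The
\emph{termination problem} asks for such a strategy with finitely many
plays. In either problem a solution is called \emph{winning}.
\end{definition}

Requiring safe states to be deterministic is the convention of Petri
games: the controller must not leave conflicts at system processes for the
scheduler to resolve. When $E=\PP$ it is no restriction.

\begin{definition}
The \emph{communication graph} joins two distinct processes if they share
an action. The \emph{environment graph} has vertex set $E$. It joins two
distinct players if the communication graph has a path between them with
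no inner vertex in $E$.
\end{definition}

\begin{example}
In~\cite{GGMW13} each process proposes a set of controllable actions, and
every maximal play must end with all processes in final states. Store the
proposed set in the local state, and let each transition choose new sets
for its participants. Enable a controllable action only if all its
participants propose it. Take $E=\PP$, and call a state safe if it is
final or enables some action. By K\"onig's lemma, the problem
of~\cite{GGMW13} is the termination problem for this game. Its environment
graph is its communication graph.
\end{example}

Determinism will be used through the following observation.

\begin{lemma}\label{l:confl}
Let $\s$ be deterministic, and let $uv,uw\in\s$ with
$\dom(v)\cap\dom(w)\cap E=\emptyset$. Then $v=mv'$ and $w=mw'$, where
$v',w'$ are independent and $umv'w'\in\s$.
\end{lemma}

\begin{proof}
We use induction on $|v|$. Let $v=tv_1$. If $t$ is independent of $w$ then
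$utw\in\s$, and we apply the induction hypothesis to $v_1$ and $w$ after
$ut$. Otherwise write $w=w_1t't_2\cdots t_n$, where $t$ is independent of
$w_1$ but not of $t'$. Both $uw_1t$ and $uw_1t'$ are plays, and $t,t'$
share no environment player. So they are transitions of the same action,
and $t=t'$ by (S1). Hence $w=tw_2$ for some $w_2$, and we apply the
induction hypothesis to $v_1$ and $w_2$ after $ut$.
\qed
\end{proof}

\section{The upper bound for acyclic environment graphs}\label{sec:upper}

We will remove a leaf $Y$ of the environment graph, together with the
system processes attached to it, and let its neighbor simulate them.
Several of the removed processes may wait for the neighbor at the same
time, each knowing a different part of the history of $Y$. A set of
outcomes, as in~\cite{GGMW13}, is therefore not enough to describe their
behavior. We begin by finding a finite description that is.

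\subsection{Strategies with one environment player}

Let $Q\subseteq\PP$ contain at most one environment player $Y$. If it
contains none, let $Y$ be a dummy process that takes part in no action.
Let $R$ be a deterministic $Q$-strategy.

The \emph{node} of a play $v\in R$ is $\nd(v)=\view_Y(v)$. Nodes form a
tree under $\pref$, with root $\e$. By Lemma~\ref{l:confl}, two plays with
node $y$ have a common extension with node $y$. So these plays have a
limit $c(y)$, a finite or infinite trace. It is what happens if $Y$ stops
after $y$ and the other processes go on as long as they can. By the same
lemma, $y\pref z$ implies $c(y)\pref c(z)$. We define two sets of
processes.
\begin{itemize}
\item For a play $v$ with node $y$, the set $\rest(v)$ consists of the
  processes occurring in events of $c(y)$ outside $v$.
\item For a node $y$, the set $L(y)$ consists of the processes occurring,
  for some node $z\sqsupseteq y$, in events of $c(z)$ outside $c(y)$.
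\end{itemize}
Thus $L(y)$ is the set of processes that $Y$ can still set in motion. It
can only shrink along a branch. A \emph{break} is the root, or a node at
which $L$ is smaller than at its parent. A branch has at most $|Q|+1$
breaks. Let $\brk(y)$ be the last break $b\pref y$. The \emph{zone} of a
break $b$ is the set of nodes $y$ with $\brk(y)=b$. The \emph{successors}
of $b$ are the breaks whose parent is in this zone. For nodes $y$ and
breaks $b$ put
\begin{align*}
\chi(y)&=\big(L(y),\ \{(\state(v),\rest(v))\mid \nd(v)=y\}\big),\\
\tau(b)&=\big(\chi(b),\ \{\chi(y)\mid y\text{ in the zone of }b\},\
  \{\tau(b')\mid b'\text{ a successor of }b\}\big).
\end{align*}
The \emph{type} of $R$, written $\type(R)$, is the pair formed by its
initial state and $\tau(\e)$. The recursion has bounded depth, so types
range over a finite set that can be computed from $Q$ and $S_Q$.

In the next lemma there is no assumption on the processes outside $Q$.
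They may include any number of environment players, and they may have
infinitely many states and actions.

\begin{lemma}[Replacement]\label{l:replace}
Let $\s$ be a deterministic strategy and $R=\s|_Q$. Let $R'$ be a
deterministic $Q$-strategy of the same type as $R$. Then there is a
strategy $\s'$ from the same state as $\s$ with $\s'|_Q=R'$ and
$\Reach(\s')\subseteq\Reach(\s)$. If $\s$ and $R'$ are finite, so is
$\s'$.
\end{lemma}

\begin{proof}
Call a trace \emph{foreign} if it has no nonempty prefix with domain
contained in $Q$. Every trace factorizes uniquely as $vw$ with
$\dom(v)\subseteq Q$ and $w$ foreign. Below, $w$ is always foreign.

\smallskip\noindent\textit{The structure of $\s$.}
Lemma~\ref{l:confl} gives the following, because the common prefix $m$
must be empty.
\begin{description}
\item[(A)] Suppose $vw\in\s$, $vv_1\in R$, and $Y$ does not occur in both
  $v_1$ and $w$. Then $v_1,w$ are independent and $vv_1w\in\s$.
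\end{description}
For a node $y$ of $R$, let $F(y)$ be the set of all $w$ such that
$vw\in\s$ for some $v\in R$ with node $y$. We claim:
\begin{description}
\item[(B)] For $v\in R$ with node $y$, we have $vw\in\s$ iff $w\in F(y)$
  and $\dom(w)\cap\rest(v)=\emptyset$.
\item[(C)] If $w\in F(y)$ and $Y\notin\dom(w)$, then
  $\dom(w)\cap L(y)=\emptyset$, and $w\in F(z)$ for every node
  $z\sqsupseteq\brk(y)$.
\end{description}
In (B), the implication from left to right follows from (A). For the
converse, take $v_0$ with node $y$ and $v_0w\in\s$. Take a common
extension $vv_1$ of $v$ and $v_0$ with node $y$. Then $vv_1w\in\s$ by (A).
As $\dom(v_1)\subseteq\rest(v)$, the trace $vw$ is a prefix of $vv_1w$.

For (C), take $v$ with node $y$ and $vw\in\s$. Applying (A) to all
extensions of $v$ in $R$ shows that $w$ avoids $L(y)$. Let $b=\brk(y)$ and
write $v=v_0v_1$, where $v_0$ consists of the events of $v$ that belong to
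$c(b)$. Then $v_0$ has node $b$, and $\dom(v_1)\subseteq L(b)=L(y)$. So
$v_0w$ is a prefix of $vw$, and hence a play. For every $z\sqsupseteq b$
the play $v_0$ has an extension with node $z$, and (A) gives $w\in F(z)$.

\smallskip\noindent\textit{The strategy $\s'$.}
Since the types agree, we can define a map $\varphi$ from the nodes of
$R'$ to those of $R$ as follows. The root goes to the root. Suppose that a
break $b$ has been mapped to a break with the same value of $\tau$. Map
the other nodes of its zone into the zone of $\varphi(b)$, preserving
$\chi$. Map its successors to successors of $\varphi(b)$, preserving
$\tau$. Then $\varphi$ preserves $\chi$, and
\begin{equation}\label{eq:phi}
y\pref z\quad\text{implies}\quad\brk(\varphi(y))\pref\varphi(z).
\end{equation}
For each $v\in R'$ fix $\tilde v\in R$ with node $\varphi(\nd(v))$ such
that $\state(\tilde v)=\state(v)$ and $\rest(\tilde v)=\rest(v)$. It
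exists because $\varphi$ preserves $\chi$. Define
\[
\s'=\{vw\mid v\in R',\ w\text{ foreign},\ \tilde vw\in\s\}.
\]
Each such $vw$ is a run ending in the same state as $\tilde vw$. Clearly
$\s'|_Q=R'$, and $\s'$ is finite if $\s$ and $R'$ are. To show that $\s'$
is a strategy we first prove:
\begin{description}
\item[(D)] If $vt\in R'$ and the transition $t$ is independent of $w$,
  then $vw\in\s'$ iff $vtw\in\s'$.
\end{description}
Let $y=\nd(v)$ and $z=\nd(vt)$, and assume $vw\in\s'$. By (B), the trace
$w$ is in $F(\varphi(y))$ and avoids $\rest(v)$. If $t$ does not involve
$Y$ then $z=y$ and $\rest(vt)\subseteq\rest(v)$, so $vtw\in\s'$ by (B). If
$t$ involves $Y$ then $w$ does not. By (C) and~\eqref{eq:phi}, $w$ is in
$F(\varphi(z))$ and avoids $L(\varphi(y))=L(y)$. Since
$\rest(vt)\subseteq\rest(v)\cup L(y)$, we again conclude by (B).

The converse is by induction on $|w|$, the case $w=\e$ being clear. Let
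$w=w_1t_1$ and $vtw\in\s'$. Then $vtw_1\in\s'$, so $vw_1\in\s'$. The
action of $t_1$ is enabled after $vw_1$, hence after $\tilde vw_1$. So it
has a transition $t_2$ with $\tilde vw_1t_2\in\s$, that is,
$vw_1t_2\in\s'$. The implication already proved gives $vtw_1t_2\in\s'$.
Now (S1) for $\s$ after $\widetilde{vt}\,w_1$ yields $t_2=t_1$. This
proves (D).

A maximal event of $vw\in\s'$ either lies in $w$, or lies in $v$ and is
independent of $w$. It can be removed by prefix-closure of $\s$ in the
first case, and by (D) in the second. So $\s'$ is prefix-closed.

Next, let $a$ be enabled after $vw\in\s'$ and let $t$ be a transition of
$a$. Call $a$ \emph{internal} if $\dom(a)\subseteq Q\setminus\dom(w)$. If
$a$ is internal then, by (D), $vwt\in\s'$ iff $vt\in R'$. Otherwise $wt$
is foreign, and $vwt\in\s'$ iff $\tilde vwt\in\s$. This gives (S1).
Property (S2) is inherited from $R'$ when both actions are internal, and
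from $\s$ when neither is. If exactly one is internal, then performing the
other leaves it internal and leaves $v$ unchanged, so its transition is
unchanged too.
\qed
\end{proof}

\subsection{Eliminating a leaf}

Fix a game $\Gg$ and one of the two problems. Fix $X\in E$ and
$Q\subseteq\PP\setminus\{X\}$ with $|Q\cap E|\le1$, such that every action
meeting $Q$ has its domain in $Q\cup\{X\}$. An action is \emph{inner} if
its domain is contained in $Q$, \emph{outer} if its domain is disjoint
from $Q$, and a \emph{border} action otherwise. Every border action
involves $X$.

A \emph{window} is a deterministic $Q$-strategy, required to be finite in
the case of the termination problem. It describes what $Q$ may do before
the next border action. For a window $W$, a play $u\in W$ and
$D\subseteq Q$, let
\[
W[u,D]=(W/u)|_{Q\setminus D}.
\]
If $X$ meets $D$ after $u$, this is the part of $W$ that goes on without
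learning of the meeting. The triple $(D,\state(u),\type(W[u,D]))$ is a
\emph{link} of $W$, and a \emph{root link} if $u=\e$. The \emph{profile}
of $W$ consists of its set of links and its set of root links. A profile
$\pi$ determines the initial state and the reachable states of $W$, which
we denote by $\init(\pi)$ and $\Reach(\pi)$.

\begin{lemma}\label{l:profiles}
The finite set $\Pi$ of profiles of windows is computable.
\end{lemma}

\begin{proof}
We encode a window by its tree of nodes. By Lemma~\ref{l:confl}, a
transition involving $Y$ that extends a play $v$ is independent of
$\rest(v)$. So a node has at most one child for each action. To each node
$y$ we attach a finite or infinite side branch. It lists, in an order
compatible with causality, the events of $c(y)$ that are not in $c(y')$
for the parent $y'$ of $y$. For the root it lists all of $c(\e)$.

Now take any tree of this shape whose side branches are labeled by inner
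transitions. A position on a side branch is \emph{earlier} than another if
it comes before it on the same side branch, or if its side branch is
attached to a proper ancestor. A finite set of positions is \emph{closed}
if it is totally ordered by this relation and contains, with each
position, all earlier positions with a dependent label. A closed set spells
a trace.

In monadic second-order logic (MSO) we can state that the closed sets
spell runs from a given state, that these runs end in deterministic
states, and that (S1) and (S2) hold for closed sets. Here (S1) asks for
exactly one \emph{position} that extends the set by a transition of the
given action. By induction on size, distinct closed sets then spell
distinct traces. So the tree defines a deterministic $Q$-strategy whose
plays are the closed sets, ordered by inclusion. The encoding of a window
satisfies these conditions and defines that window. Finiteness is
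expressible as well.

The plays of $W[u,D]$ correspond to the closed supersets of $u$ that add
no position involving $D$. States, nodes, the sets $\rest$ and $L$, and
breaks are defined by quantifying over plays. So is each value of $\chi$
and, by bounded recursion, each value of $\tau$. Hence for each candidate
$\pi$ we can write an MSO sentence saying that the tree defines a window
with profile $\pi$. Satisfiability of MSO over labeled trees of bounded
degree is decidable~\cite{Rab69}.
\qed
\end{proof}

\noindent\textit{The new game $\Gg'$.}
Its processes are $\PP\setminus Q$ and its environment players are
$E\setminus Q$. The states of $X$ are the pairs $(x,\pi)\in S_X\times\Pi$
and a sink $\bot$. The other processes are unchanged.
\begin{enumerate}
\item Outer actions behave as in $\Gg$ and do not change $\pi$.
\item For each border action $a$ and each link $\lambda=(D,s,\rho)$ with
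  $D=\dom(a)\cap Q$, there is a local action $(a,\lambda)$ of $X$. It is
  enabled in $(x,\pi)$ iff $\lambda$ is a link of $\pi$ and $a$ is enabled
  in $(x,s_D)$. It can then go to $\bot$. It can also go to any
  $(x',\pi')$ such that $\pi'$ has a root link $(D,s',\rho)$ with
  $((x,s_D),(x',s'_D))\in\delta_a$.
\item A state without $\bot$ is a pair $(r,\pi)$ with
  $r\in S_{\PP\setminus Q}$. It is initial if $(r,\init(\pi))\in I$. It is
  safe if $(r,s)\in\Safe$ for all $s\in\Reach(\pi)$. States with $\bot$
  are unsafe.
\end{enumerate}
In item~2 the states $s$ and $s'$ agree outside $D$, since the type $\rho$
records an initial state. Safe states of $\Gg'$ are deterministic, because
the new actions are local to $X\in E$.

\begin{lemma}\label{l:complete}
If $\Gg$ has a winning strategy then so has $\Gg'$.
\end{lemma}

\begin{proof}
Let $\s$ be winning in $\Gg$. We define $\s'$ step by step, keeping for
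each play $u'$ a play $\theta(u')\in\s$, with $\theta(\e)=\e$. The
invariant is that $\state(u')=(r,\pi)$, where $r$ is the state of
$\PP\setminus Q$ after $\theta(u')$ and $\pi$ is the profile of the window
$W=(\s/\theta(u'))|_Q$.

For an outer action we copy the transition of $\s$ and append it to
$\theta(u')$. This does not change $W$. For an action $(a,\lambda)$ with
$\lambda=(D,s,\rho)$ we take a play $u\in W$ with link $\lambda$, chosen
as a function of $W$ and $\lambda$. Let $t$ be the transition of $\s$ for
$a$ after $\theta(u')u$. We append $ut$ to $\theta(u')$. The new window
$W'$ satisfies $W'[\e,D]=W[u,D]$, since $t$ involves no process of
$Q\setminus D$. So $\Gg'$ has a transition restoring the invariant, and we
take it.

Independent steps in $\Gg'$ append independent traces to $\theta(u')$ and
do not affect each other. Hence $\s'$ is a strategy. It is safe by the
invariant. It is finite if $\s$ is, because $|u'|\le|\theta(u')|$.
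\qed
\end{proof}

\begin{lemma}\label{l:sound}
If $\Gg'$ has a winning strategy then so has $\Gg$.
\end{lemma}

\begin{proof}
Let $\s'$ be winning in $\Gg'$. The set $T=\{\view_X(u')\mid u'\in\s'\}$
is a tree under $\pref$, possibly of infinite degree. Let $(x(h),\pi(h))$
be the state of $X$ after $h\in T$. We label each edge $h\to h'$ by the
last action of $h'$.

\smallskip\noindent\textit{An auxiliary game.}
The game $\Hh$ has processes $Q\cup\{X\}$, and the states of $X$ are the
elements of $T$. Inner actions are as in $\Gg$. Each edge $h\to h'$
labeled by an outer action gives a new local action of $X$, whose only
transition goes from $h$ to $h'$. Each edge $h\to h'$ labeled
$(a,(D,s,\rho))$ gives a transition of $a$ from $(h,s_D)$ to
$(h',\init(\pi(h'))_D)$. A state $(h,s)$ is safe if $s\in\Reach(\pi(h))$.

Let $(h,s)$ be safe. Then $\pi(h)$ has a link $(D,s,\rho)$ for every $D$.
By (S1) for $\s'$, a border action is therefore enabled in $(h,s)$ iff it
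is enabled in $(x(h),s)$ in $\Gg$. Moreover $h$ is a play of $\s'$, so
$(x(h),s)$ is part of a safe state of $\Gg$. It follows that $(h,s)$ is
deterministic.

Let $\Hh_n$ be $\Hh$ without the transitions involving $X$ that start at
depth $n$ of $T$. We prove the following by downward induction on the
depth of $h$.
\begin{quote}
For every $h$ of depth at most $n$ and \emph{every} window $W$ with
profile $\pi(h)$, the game $\Hh_n$ has a safe strategy $\zeta$ from
$(h,\init(\pi(h)))$ with $\zeta|_Q=W$. For the termination problem,
$\zeta$ is finite.
\end{quote}
Consider all pairs $(u,a)$ such that $a$ is an action of $\Hh_n$ involving
$X$, the play $u\in W$ satisfies $u=\view_D(u)$ for $D=\dom(a)\cap Q$, and
$a$ is enabled in $(h,\state(u))$. At depth $n$ there are none. For each
pair we find a transition $t_{u,a}$ of $a$ and a safe strategy
$\zeta_{u,a}$ from the state after $ut_{u,a}$ such that
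\begin{equation}\label{eq:glue}
\zeta_{u,a}|_{Q\setminus D}=W[u,D].
\end{equation}
If $a$ is a local move to $h'$, then $u=\e$ and $\pi(h')=\pi(h)$, and we
apply the induction hypothesis to $h'$ and $W$. If $a$ is a border action,
let $\lambda=(D,\state(u),\rho)$ be the link given by $u$, and let
$h\to h'$ be the edge labeled $(a,\lambda)$. This edge gives $t_{u,a}$.
Apply the induction hypothesis to $h'$ and any window $W'$ with profile
$\pi(h')$. The restriction of the resulting strategy to $Q\setminus D$ is
$W'[\e,D]$, which has type $\rho$. Lemma~\ref{l:replace} replaces it by
$W[u,D]$ and yields $\zeta_{u,a}$.

Now put
\[
\zeta=W\cup\bigcup_{(u,a)}u\,t_{u,a}\,\zeta_{u,a}.
\]
The union is disjoint, since $ut_{u,a}$ is the past of the first event of
$X$. A prefix of $ut_{u,a}v$ that omits this event is a prefix of $uv_1$
for some $v_1\in\zeta_{u,a}|_{Q\setminus D}$, so it lies in $W$
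by~\eqref{eq:glue}. Thus $\zeta$ is prefix-closed. Conversely, every play
of $W$ with $D$-view $u$ has the form $uv_1$ with $v_1\in W[u,D]$, and
then $uv_1t_{u,a}=ut_{u,a}v_1\in\zeta$ by~\eqref{eq:glue}. This gives (S1)
and (S2) at the plays of $W$. At the other plays they are inherited from
the $\zeta_{u,a}$. Safety is clear. For the termination problem $T$ and
$W$ are finite, so $\zeta$ is finite. The induction is complete.

We obtain a safe strategy $\zeta_n$ in each $\Hh_n$, starting at the root
of $T$. For the termination problem, let $\zeta=\zeta_n$ with $n$ larger
than the height of $T$. For the safety problem, there are countably many
traces, so a subsequence of $(\zeta_n)$ converges pointwise to a set
$\zeta$. In any state of $\Hh$ an action has finitely many transitions, so
(S1) passes to the limit. So do (S2), prefix-closure and safety. In both
cases $\zeta$ is a safe strategy in $\Hh$.

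\smallskip\noindent\textit{The strategy in $\Gg$.}
With each play $u$ we keep plays $z\in\zeta$ and $u'\in\s'$ such that $X$
is in state $h=\view_X(u')$ after $z$. After $u$, the processes of $Q$ are
in the same states as after $z$. The others are in the same states as
after $u'$, ignoring the profile.
\begin{itemize}
\item For an inner action we follow $\zeta$ and extend $z$.
\item For an outer action we follow $\s'$ and extend $u'$. If $X$ takes
  part, we also extend $z$ by the local move to the new view of $X$.
\item A border action enabled after $u$ is also enabled after $z$. We
  follow $\zeta$, which moves $X$ to a child $ht'$ of $h$, where $t'$ is
  local to $X$ in $\Gg'$. We extend $z$, and we extend $u'$ by $t'$. By
  the definition of $\Gg'$, the change of states is a transition of $\Gg$.
\end{itemize}
Independent actions of $\Gg$ give independent extensions of $z$ and of
$u'$, so this defines a strategy. It is safe, since $\state(u')$ is safe
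and the state of $Q$ lies in $\Reach(\pi(h))$. It is finite if $\zeta$ and
$\s'$ are, because $|u|\le|z|+|u'|$.
\qed
\end{proof}

\begin{theorem}\label{th:upper}
The safety problem and the termination problem are decidable for games
whose environment graph is a forest. In particular, they are decidable for
all games with at most two environment players.
\end{theorem}

\begin{proof}
Adding an idle player if necessary, assume $E\neq\emptyset$. If $|E|\ge2$,
take $Y\in E$ of degree at most one in the environment graph. Let $X$ be
its neighbor, or any other environment player if it has none. Let $Q$
consist of $Y$ and the system processes reachable from $Y$ through system
processes. Every action meeting $Q$ has its domain in $Q\cup\{X\}$. By
Lemmas~\ref{l:profiles}--\ref{l:sound} we can compute an equivalent game
$\Gg'$. Its environment graph is a subgraph of the old one without $Y$.

We repeat this until $E=\{X\}$, and then once more with
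$Q=\PP\setminus\{X\}$. What remains has one process. It is a safety or
reachability game with perfect information on a finite graph.
\qed
\end{proof}

\section{The lower bound}\label{sec:lower}

We now show undecidability when the environment graph is a triangle. Other
cycles will follow easily.

\subsection{A grid of events}

There are three environment players $A,B,C$. For each two of them, $i$ and
$j$, there is a system process $m_{ij}=m_{ji}$, their \emph{messenger},
which is always heading to one of the two. The action $i_j$, read ``$i$
hears from $j$'', has domain $\{i,m_{ij}\}$. It is possible when $m_{ij}$
is heading to $i$, and afterwards $m_{ij}$ is heading to $j$. A messenger
never has two enabled actions, so all states are deterministic. We say
that the \emph{orientation} is $(i,j,k)$ if $m_{ij}$ is heading to $j$ and
the other two messengers are heading to $k$. The initial orientation is
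$(A,B,C)$.

A \emph{cell} is a word $\alpha\in\{0,1\}^*$, and its \emph{level} is
$|\alpha|$. To each cell we assign a sequence of actions $w_\alpha$,
starting with $w_\e=\e$. If $w_\alpha$ leads to the orientation $(i,j,k)$,
then
\begin{align*}
w_{\alpha0}&=w_\alpha\,k_j &&\text{leads to }(i,k,j),\\
w_{\alpha1}&=w_\alpha\,k_i\,j_i &&\text{leads to }(j,k,i).
\end{align*}
Each cell also denotes an interval with an \emph{old} and a \emph{new}
endpoint. The cell $\e$ is $[0,1]$, with $0$ old and $1$ new. The cell
$\alpha0$ is the half of $\alpha$ containing its old endpoint, and
$\alpha1$ is the other half. In both halves the midpoint of $\alpha$ is
new and the inherited endpoint is old. The \emph{generation} of the
midpoint $d$ of $\alpha$ is $g(d)=|\alpha|+1$, and $g(0)=g(1)=0$.

We identify an event with its past, a trace of actions. To each dyadic
point $d\in[0,1]$ we assign a \emph{ray} of events $e_d(1),e_d(2),\dots$
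If $d$ is the midpoint of a cell $\alpha$ with orientation $(i,j,k)$,
these are the events following $w_\alpha$ in
\[
w_\alpha\;j_i\,i_j\,j_i\,i_j\cdots
\]
We call $w_\alpha$ the \emph{base} of $d$, and the player $k$ its
\emph{color}. The points $0$ and $1$ have empty base. The ray of $0$ is
$C_BB_CC_B\cdots$, with color $A$. The ray of $1$ is $C_AA_CC_A\cdots$,
with color $B$.

\begin{lemma}\label{l:distinct}
The events $e_d(n)$ are pairwise distinct.
\end{lemma}

\begin{proof}
Let $\alpha$ have level $m\ge1$ and orientation $(i,j,k)$. Let $s_r$ be
the first event appended at the $r$-th step of the construction of
$w_\alpha$. By inspection, $s_m$ is the last event of $j$ and of $m_{jk}$
in $w_\alpha$. We claim that for each of the two messengers of $i$, every
$s_r$ is in the past of $s_m$ or of the last event of that messenger.

This is trivial for $m=1$. In passing to $\alpha0$, the messengers of $i$
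do not move, and $s_{m+1}=k_j$ is above $s_m$. In passing to $\alpha1$,
the player $j$ takes the role of $i$. The last events of both its
messengers have $s_m$ in their past, and $s_{m+1}=k_i$ is above the
previous events of $m_{ik}$. This proves the claim. It follows that every
event on the ray of the midpoint of $\alpha$ has all of $s_1,\dots,s_m$ in
its past.

Now take two distinct cells. Let $\gamma$ be their longest common prefix,
with orientation $(i,j,k)$, and let $N$ be the number of events of $k$ in
$w_\gamma$. Consider the past of an event on the ray of the midpoint of a
cell. For the cell $\gamma$ it has at most $N$ events of $k$. For a cell
extending $\gamma0$ it has an $(N+1)$-th one, with action $k_j$. For a
cell extending $\gamma1$ that action is $k_i$. So different midpoints have
disjoint rays.

On the rays of $0$, $1$ and $\frac12$ the pasts involve a single
messenger, a different one in each case. On every other ray they involve
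at least two. Finally, events on the same ray are clearly distinct.
\qed
\end{proof}

The next lemma shows that neighboring cells share the events on their
common ray, up to a lag of one.

\begin{lemma}\label{l:rays}
Let $\beta$ be a cell of level $\ell$ with orientation $(i,j,k)$.
\begin{enumerate}
\item Let $d$ be an endpoint of $\beta$, and let $\eta$ be the $g(d)$-th
  letter of $\beta$, or $0$ if $g(d)=0$. Consider the messenger $m_{jk}$
  if $d$ is old, and $m_{ik}$ if $d$ is new. Its events in $w_\beta$ after
  the base of $d$ are $e_d(1),\dots,e_d(n)$, where $n=\ell-g(d)+\eta$. If
  $d$ is new, the last event of $w_\beta k_i$ is $e_d(n+1)$.
\item Every event of $w_\beta$ is some $e_d(n)$ with $g(d)+n\le\ell+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, the old endpoint has color $i$ and the new one has color
$j$. In the step from a cell to one of its halves, nobody hears from the
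color of an endpoint of that half. So if $d$ has color $x$, each letter of
$w_\beta$ after the base of $d$ is an action of $x$ or an action of the
messenger between the other two players. These two kinds of letters are
independent. Hence the events of the second kind are the first events of
the ray of $d$. For $d$ new, this remains true in $w_\beta k_i$.

The step that creates $d$ contributes $\eta$ such events, and each later
step contributes exactly one. This proves item~1. In each step, the
appended letters $k_j$, $k_i$ and $j_i$ lie on the rays of the old
endpoint, the new endpoint and the midpoint, respectively. So item~2
follows from the same count.
\qed
\end{proof}

\subsection{Simulating a Turing machine}

Let $M$ be a deterministic Turing machine with tape positions $0,1,\dots$
It starts on the blank tape at position $0$, never moves left from there,
and can halt only there. Write its configurations as maps
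$c_1,c_2,\dots:\mathbb N\to\Gamma$, with the state included in the symbol
under the head. With $c_\ell(-1)=\Box$, the blank, there is a function
$\nxt$ such that
\[
c_{\ell+1}(x)=\nxt(c_\ell(x-1),c_\ell(x),c_\ell(x+1)),
\]
and $c_\ell(x)=\Box$ for $x\ge\ell$. No algorithm separates the machines
that accept from those that reject.

For $\ell\ge1$, \emph{row} $\ell$ consists of the points $d$ with
$g(d)\le\ell$. The \emph{tape points} are the points $1-2^{-x}$ with
$x\in\mathbb N$, and row $\ell$ contains those with $x\le\ell$. We give
the points of row $\ell$ values $f(d,\ell)$ in $V=\Gamma^3\cup\{\top\}$,
subject to the following constraints.
\begin{description}
\item[(T1)] $f(0,1)=(\Box,c_1(0),\Box)$.
\item[(T2)] Neighbors $d<d'$ in a row both carry $\top$ or both carry
  triples. The triples are equal if $d'$ is not a tape point. Otherwise
  the last two symbols at $d$ are the first two at $d'$.
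\item[(T3)] A triple at $0$ begins with $\Box$, and a triple at $1$ ends
  with $\Box\Box$.
\item[(T4)] If $d<1$ and both $f(d,\ell)$ and $f(d,\ell+1)$ are triples,
  then the middle symbol of the latter is $\nxt(f(d,\ell))$.
\item[(T5)] If $f(0,\ell)$ is a triple then its middle symbol is not
  rejecting. Unless this symbol is accepting, $f(0,\ell+1)$ is a triple
  too.
\end{description}
Row $\ell$ is \emph{correct} if each of its points $d$ carries
$(c_\ell(x-1),c_\ell(x),c_\ell(x+1))$, for the largest $x\le\ell$ with
$1-2^{-x}\le d$. The constraints force row $1$ to be correct. If row
$\ell$ is correct and $c_\ell$ is not halting, they force row $\ell+1$ to
be correct. Indeed, (T5) and (T2) exclude $\top$, (T4) gives the middle
symbols at the tape points with $x\le\ell$, and (T2) and (T3) give the
rest. If $M$ accepts at time $N$, then $N$ correct rows followed by rows
of $\top$ satisfy all constraints.

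The controller will give each event a \emph{label} in $V\times V$. We read
$f(d,g(d)+n)$ from the second component of the label of $e_d(n)$. For
$g(d)\ge1$ we read $f(d,g(d))$ from the first component of the label of
$e_d(1)$.

The \emph{test word} of a cell $\beta$ with level $\ell\ge1$ and
orientation $(i,j,k)$ is $w_\beta k_i$. By Lemma~\ref{l:rays}, a labeling
of this word displays $f(d,\ell)$ for both endpoints of $\beta$. If
$\ell\ge2$ it also displays $f(d,\ell-1)$ for the old endpoint. Every
point of row $\ell-1$ is the old endpoint of a cell of level $\ell$. So
each instance of a constraint is displayed by a test word whose level is
the last row involved. Let $\mathit{Bad}$ be the set of labeled test words
that display a violation.

\begin{lemma}\label{l:regular}
One can construct a deterministic Zielonka automaton, with total
transition functions and global accepting states, that accepts the labeled
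traces having a linearization in $\mathit{Bad}$.
\end{lemma}

\begin{proof}
A finite word automaton can follow the construction of $w_\beta$. It
stores the direction and the last three labels of each messenger. About
the current cell it stores the orientation, whether the level is $0$, $1$
or larger, and which endpoint is on the left. About each endpoint it
stores the bit $\eta$, whether the endpoint is $0$, $1$ or a tape point,
and whether its generation is $\ell-1$. All this can be updated: a
midpoint is a tape point exactly when the cell has right endpoint $1$. By
Lemma~\ref{l:rays} these data locate the displayed values. So the
automaton can recognize $\mathit{Bad}$.

A loop of this automaton that uses one action of a messenger also uses the
other, and any two messengers share a player. Hence the letters of every
loop form a connected set in the dependence graph. For automata with this
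property, the closure of the language under commutation is effectively
regular~\cite{Och85,MP99}. By Zielonka's theorem~\cite{Zie87}, a regular
language closed under commutation is effectively accepted by a
deterministic Zielonka automaton.
\qed
\end{proof}

The game $\Gg_M$ has the six processes and six actions described above. An
enabled action has one transition for each label. The transition stores
the label in the messenger and advances the automaton of
Lemma~\ref{l:regular}. A state is unsafe iff that automaton accepts. A
messenger \emph{stops}, disabling its actions for good, once five of its
labels have had second component $\top$.

\begin{lemma}\label{l:machine}
If $M$ accepts then $\Gg_M$ has a finite safe strategy. If $M$ rejects
then $\Gg_M$ has no safe strategy.
\end{lemma}

\begin{proof}
Suppose that $M$ accepts, and take the solution $f$ described above. Label
the events $e_d(n)$ according to $f$, and use $\top$ for all other
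components and events. By Lemma~\ref{l:distinct} the label is a function
of the past of the event, so this defines a strategy. It is safe because
$f$ violates no constraint. Only finitely many events have a second
component other than $\top$, and a play contains at most fifteen further
events. So the strategy is finite.

Suppose that $M$ rejects at time $N$ and that $\s$ is safe. Under $\s$ the
label of an event depends only on its past. We show by induction on
$\ell\le N$ that every test word of level $\ell$ can be played under $\s$,
and that row $\ell$, as read from the labels, is correct.

Let $\beta$ have level $\ell$, and let $\gamma$ be its prefix of length
$\max(\ell-2,0)$. By Lemma~\ref{l:rays}(2), the second components of the
labels in $w_\gamma$ are values of rows before $\ell$, so they are not
$\top$. The test word of $\beta$ has at most five further letters. Thus no
messenger stops before the word is complete. Since $\s$ is safe, no test
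word of level $\ell$ displays a violation, and so row $\ell$ is correct.
For $\ell=N$ this contradicts (T5).
\qed
\end{proof}

\begin{theorem}\label{th:lower}
Let $H$ be a finite graph with a cycle. The safety problem and the
termination problem are undecidable for games whose environment graph is a
subgraph of $H$.
\end{theorem}

\begin{proof}
For a triangle this is Lemma~\ref{l:machine}. For a cycle of length $3+n$
with $n\ge1$, replace $m_{AB}$ by a path of $n$ environment players. They
carry the state of the messenger from one end to the other, by binary
actions that offer no choice. A state is safe if exactly one of them holds
the messenger and the corresponding state of $\Gg_M$ is safe. The new
actions create no new order between the old events, and their occurrences
in the past of an old event are determined by the old events in that past.
So the two games have the same winning strategies, up to these actions.
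\qed
\end{proof}

\section{Petri games}\label{sec:petri}

A \emph{Petri game}~\cite{FO17,FGHO22} is a finite Petri net, with
nonempty presets and postsets, whose places are divided into system and
environment places. It comes with a set of bad markings, which may be
given by a set of bad places. We assume that the net is bounded, and let
$n$ be the largest number of tokens in a reachable marking. The game has
at most $k$ environment players if no reachable marking has more than $k$
tokens on environment places. Tokens may be created and destroyed, and may
change sides.

Recall that a branching process of the net consists of \emph{conditions}
(occurrences of tokens) and events. Two distinct elements are causally
ordered ($<$), in conflict, or concurrent. Its reachable markings are
called \emph{cuts}. A \emph{strategy} is a branching process in which each
system condition carries a \emph{commitment}, a set of transitions of the
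net. It contains exactly those events that are allowed by all the system
conditions they consume. This is equivalent to the ``justified refusal''
of~\cite{FGHO22}. The strategy is \emph{winning} if at each cut:
\begin{description}
\item[(P1)] the marking is not bad;
\item[(P2)] no system condition is consumed by two enabled events;
\item[(P3)] some event is enabled, unless the marking enables no
  transition of the net.
\end{description}

To apply Theorem~\ref{th:upper} we must assign tokens to a fixed set of
processes without giving them extra information. The next lemma makes this
possible. It uses a theorem of Felsner~\cite{Fel97}: if an order of width
at most $n$ is presented element by element along a linear extension, then
a deterministic on-line algorithm can partition it into $n(n+1)/2$ chains.

\begin{lemma}\label{l:color}
Consider a winning strategy in a Petri game with at most two environment
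players. Its environment conditions can be colored with two colors $X,Y$,
and its system conditions with $(n^2+n+3)\,n(n+1)/2$ further colors, so
that concurrent conditions have different colors.
\end{lemma}

\begin{proof}
Let $K(b)$ be the set of events below $b$ that consume an environment
condition. A minimal pair of conflicting events is enabled at a common
cut. By (P2) we therefore have:
\begin{description}
\item[$(*)$] If two elements are in conflict, then their pasts contain two
  distinct events, one in each, that consume the same environment
  condition.
\end{description}

\noindent\textit{Environment conditions.}
In this part all conditions are environment conditions. Call $c$ a
\emph{partner} of $b$ if they are concurrent and $K(c)\subseteq K(b)$. Two
partners $c\neq c'$ of $b$ are not in conflict, by $(*)$. They are not
ordered either, since $c<c'$ would imply $c<b$. So $b,c,c'$ would be
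pairwise concurrent, which is impossible. Hence $b$ has at most one
partner $\bar b$.

Suppose that $c$ is concurrent with $b$ but is not its partner. A minimal
event of $K(c)\setminus K(b)$ consumes a condition $c_0$ with
$K(c_0)\subseteq K(b)$, and $c_0$ is concurrent with $b$ because $c$ is.
So $\bar b=c_0<c$ and $K(\bar b)\subsetneq K(c)$.

If $K(\bar b)=K(b)$ then $b$ and $\bar b$ are partners of each other. So,
by induction on $|K(b)|$, we can color each condition differently from its
partner. We show by induction on $|K(b)|+|K(c)|$ that any concurrent $b,c$
have different colors. If one is the partner of the other we are done.
Otherwise $\bar b<c$ and $\bar c<b$. Then $\bar b,\bar c$ are not in
conflict, and $\bar b\le\bar c$ would give $\bar b<b$. By symmetry they
are concurrent, and so they have different colors by induction. Hence so
have $b$ and $c$.

\smallskip\noindent\textit{Classes of system conditions.}
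An \emph{$X$-event} is one that consumes a condition of color $X$.
Two $X$-events are never concurrent, and the same holds for $Y$-events. So
each element $b$ has a last $X$-event $x(b)\le b$ and a last $Y$-event
$y(b)\le b$, where we use a least element $\bot$ if there is none. By
$(*)$, two elements whose $x$-values are comparable and whose $y$-values
are comparable are not in conflict. Call a condition $b$ \emph{mixed} if
$x(b)$ and $y(b)$ are concurrent. Call an $X$-event \emph{exposed} if it
is $x(b)$ for some mixed $b$.

We claim that a chain of exposed events, all concurrent with a $Y$-event
$y'$, has length at most $n(n+1)$. Let $x$ be in the chain. If
$y(x)\neq\bot$ then $y(x)<y'$. A causal path from $y(x)$ to $x$ crosses
the cut reached by the past of $y'$, at a condition with $y$-value $y(x)$.
So $y(x)$ takes at most $n+1$ values on the chain.

Let $x_1<\dots<x_r$ be members of the chain with the same $y$-value $y_0$.
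Follow a causal path from $x_i$ to a mixed condition with $x$-value $x_i$.
It contains a condition $b_i$ with values $(x_i,y_0)$ that is consumed by
an event $e_i$ with values $(x_i,y_i)$, where $y_i>y_0$. For $i<j$,
neither $b_i$ nor $e_i$ is in conflict with $b_j$. So $b_i<b_j$ would
imply $e_i<b_j$, which the $y$-values exclude. The $x$-values exclude
$b_j\le b_i$. Thus the $b_i$ are pairwise concurrent and $r\le n$, which
proves the claim.

Divide the system conditions into $n^2+n+3$ classes. The first consists of
those with $y(b)\le x(b)$, and the second of those with $x(b)<y(b)$. Mixed
conditions are classified by the number of exposed events up to $x(b)$,
modulo $n^2+n+1$. If $b,c$ are in the same class and not in conflict, then
$K(b)$ and $K(c)$ are comparable. This is clear for the first two classes.
For the others, suppose that $x(c)<x(b)$ and $y(b)<y(c)$. The exposed
events $x$ with $x(c)<x\le x(b)$ are concurrent with $y(c)$. So their
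number lies between $1$ and $n(n+1)$, a contradiction.

\smallskip\noindent\textit{Coloring a class.}
By compactness it suffices to color a finite subset of a class. List it
along a linear extension of $<$ on which $|K(\cdot)|$ is nondecreasing.
Let $P(b)$ be the sublist of the conditions up to $b$ that are not in
conflict with $b$. Its members $c$ satisfy $K(c)\subseteq K(b)$. By $(*)$,
the list $P(b)$ is therefore conflict-free, so it has width at most $n$.
For the same reason $P(c)$ is an initial segment of $P(b)$ for every
$c\in P(b)$. Give $b$ the chain that the on-line algorithm assigns to it
on input $P(b)$. Concurrent conditions then receive different chains.
\qed
\end{proof}

\begin{theorem}\label{th:petri}
The existence of a winning strategy is decidable for bounded Petri games
with bad markings and at most two environment players. It is undecidable
for $1$-bounded Petri games with bad places, three environment players and
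three system players.
\end{theorem}

\begin{proof}
\textit{Two environment players.}
We build a game whose processes are the colors of Lemma~\ref{l:color},
with $E=\{X,Y\}$. A \emph{token} is an environment place, or a system
place with a commitment. Environment tokens use the colors $X,Y$, and
system tokens use the others. An \emph{output} is a set of tokens with
distinct colors. A process is empty, holds a token, or holds an output.
The initial states place the initial tokens on distinct colors, with
arbitrary commitments. An event of the net is simulated by two actions.
\begin{itemize}
\item For a net transition $t$ and a set $D$ of colors, there is a
  \emph{consuming} action with domain $D$. It is enabled if all processes
  of $D$ hold tokens, these tokens form the preset of $t$, and their
  commitments allow $t$. It empties these processes, except that the least
  one, in a fixed order, receives an output forming the postset of $t$.
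  The strategy chooses the colors and commitments in this output.
\item If a process $c$ holds an output $o$, a \emph{delivering} action is
  enabled. Its domain consists of $c$ and the colors of $o$. It empties
  $c$ and puts the tokens of $o$ on their colors.
\end{itemize}
A state is safe if two requirements hold. First, there is no \emph{clash}:
the domains of the enabled delivering actions are pairwise disjoint, and
contain no process holding a token. Second, all the tokens, including
those in outputs, satisfy (P1)--(P3). In a safe state, two dependent
enabled actions consume a common token, and by (P2) it lies on $X$ or $Y$.
So safe states are deterministic.

A winning strategy of the Petri game, colored by Lemma~\ref{l:color},
gives a safe strategy: choose each output as the coloring and the
commitments prescribe. There is no clash, since whatever is concurrent
with an event is concurrent with all its input and output conditions.

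Conversely, take a safe strategy. Each play describes a run of the net. We
check that reusing a color adds no causality. Suppose that a color $d$ is
emptied by an action of the event $e_0$ and is next filled by the delivery
of an event $e$, where $e_0\not\le e$ in the net. Take a shortest play in
which this happens. Remove the delivery of $e$, and the actions of all
events $e_1\ge e_0$. By minimality, what remains is a prefix of the play.
In it, $d$ holds a token while the output of $e$ is waiting. This is a
clash, a contradiction.

So the past of the consuming action of $e$ involves exactly the events
below $e$ in the net. By induction, the colors and commitments chosen for
$e$ depend only on its past in the net. They define a strategy of the
Petri game, which satisfies (P1)--(P3). Theorem~\ref{th:upper} now gives
decidability.

\smallskip\noindent\textit{Three environment players.}
We turn $\Gg_M$ into a net with one token per process. The players are on
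environment places and the messengers on system places. For each of its
messengers, a player also records the parity of the number of their
meetings and the state in which it last left that messenger. The parities
tell which record is current, so the three players determine the global
state. The net has the following transitions.
\begin{enumerate}
\item An idle player, alone, retires for good or starts waiting for one of
  its messengers.
\item A waiting player and that messenger begin a meeting, if their action
  is enabled in $\Gg_M$.
\item For each label, they can end the meeting by performing the
  corresponding transition of $\Gg_M$. The player becomes idle.
\item Three idle players that determine an unsafe state move to bad
  places.
\end{enumerate}
A safe strategy of $\Gg_M$ gives a winning strategy: the messengers allow
every meeting, and allow only the prescribed label.

Conversely, take a winning strategy, a cut at which all players are idle,
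and an action $i_j$ enabled in the corresponding state of $\Gg_M$. Let $i$
wait for $m_{ij}$ and let the other two players retire. By (P3) the
meeting begins and ends, and by (P2) its label is unique. These events are
concurrent with the retirements. So they also occur without them, and the
label depends only on the past of the action. This defines a strategy of
$\Gg_M$. It is safe, because transitions of the fourth kind cannot be
refused. Undecidability follows from Lemma~\ref{l:machine}.
\qed
\end{proof}

\section{Conclusions}

When system processes are deterministic, acyclicity is needed only among
the environment players, and there it cannot be relaxed. For bounded Petri
games the border of decidability lies between two and three environment
players.

We have not determined the complexity for two environment players. Our
algorithm is non-elementary. For forests in general this is unavoidable,
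by the lower bound of~\cite{GGMW13}, but for two players it may be far
from optimal. For the termination problem a winning strategy is finite and
can be found by enumeration. For the safety problem our proof uses
compactness, and it does not show that finite-state controllers suffice.
The same use of compactness is an obstacle to treating B\"uchi and parity
objectives.

\begin{thebibliography}{99}

\bibitem{AJ24}
B.~Adsul and N.~Jain.
Non-deterministic asynchronous automata games and their undecidability.
arXiv:2410.04420, 2024.

\bibitem{ABD95}
H.~Attiya, A.~Bar-Noy, and D.~Dolev.
Sharing memory robustly in message-passing systems.
{\em J. ACM}, 42(1):124--142, 1995.

\bibitem{BFH19}
R.~Beutner, B.~Finkbeiner, and J.~Hecking-Harbusch.
Translating asynchronous games for distributed synthesis.
In {\em CONCUR}, 2019.

\bibitem{DR95}
V.~Diekert and G.~Rozenberg, editors.
{\em The Book of Traces}. World Scientific, 1995.

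\bibitem{Fel97}
S.~Felsner.
On-line chain partitions of orders.
{\em Theoret. Comput. Sci.}, 175(2):283--292, 1997.

\bibitem{FGHO22}
B.~Finkbeiner, M.~Gieseking, J.~Hecking-Harbusch, and E.-R.~Olderog.
Global winning conditions in synthesis of distributed systems with causal
memory. In {\em CSL}, 2022. Full version: arXiv:2107.09280.

\bibitem{FG17}
B.~Finkbeiner and P.~G\"olz.
Synthesis in distributed environments. In {\em FSTTCS}, 2017.

\bibitem{FO17}
B.~Finkbeiner and E.-R.~Olderog.
Petri games: Synthesis of distributed systems with causal memory.
In {\em GandALF}, 2014 (arXiv:1406.1069). Journal version:
{\em Inform. and Comput.}, 253:181--203, 2017.

\bibitem{FLP85}
M.~J.~Fischer, N.~A.~Lynch, and M.~S.~Paterson.
Impossibility of distributed consensus with one faulty process.
{\em J. ACM}, 32(2):374--382, 1985.

\bibitem{GLZ04}
P.~Gastin, B.~Lerman, and M.~Zeitoun.
Distributed games with causal memory are decidable for series-parallel
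systems. In {\em FSTTCS}, volume 3328 of {\em LNCS}, pages 275--286, 2004.

\bibitem{GGMW13}
B.~Genest, H.~Gimbert, A.~Muscholl, and I.~Walukiewicz.
Asynchronous games over tree architectures.
In {\em ICALP}, volume 7966 of {\em LNCS}, pages 275--286, 2013.
arXiv:1204.0077.

\bibitem{Gim17}
H.~Gimbert.
On the control of asynchronous automata. In {\em FSTTCS}, 2017.

\bibitem{Gim22}
H.~Gimbert.
Distributed asynchronous games with causal memory are undecidable.
{\em Log. Methods Comput. Sci.}, 18(3):30:1--30:22, 2022.

\bibitem{Han23}
P.~Hannibal.
(Un)decidability bounds of the synthesis problem for Petri games.
arXiv:2310.01000, 2023.

\bibitem{LMP26}
M.~Lehaut, A.~Muscholl, and N.~Piterman.
From trees to tree-like: Distribution and synthesis for asynchronous
automata. arXiv:2601.14078, 2026.

\bibitem{MTY05}
P.~Madhusudan, P.~S.~Thiagarajan, and S.~Yang.
The MSO theory of connectedly communicating processes.
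In {\em FSTTCS}, volume 3821 of {\em LNCS}, 2005.

\bibitem{MP99}
A.~Muscholl and D.~Peled.
Message sequence graphs and decision problems on Mazurkiewicz traces.
In {\em MFCS}, volume 1672 of {\em LNCS}, pages 81--91, 1999.

\bibitem{MW14}
A.~Muscholl and I.~Walukiewicz.
Distributed synthesis for acyclic architectures. In {\em FSTTCS}, 2014.

\bibitem{Och85}
E.~Ochma\'nski.
Regular behaviour of concurrent systems.
{\em Bull. EATCS}, 27:56--67, 1985.

\bibitem{PR90}
A.~Pnueli and R.~Rosner.
Distributed reactive systems are hard to synthesize.
In {\em FOCS}, pages 746--757, 1990.

\bibitem{Rab69}
M.~O.~Rabin.
Decidability of second-order theories and automata on infinite trees.
{\em Trans. Amer. Math. Soc.}, 141:1--35, 1969.

\bibitem{Rob78}
R.~M.~Robinson.
Undecidable tiling problems in the hyperbolic plane.
{\em Invent. Math.}, 44:259--264, 1978.

\bibitem{Zie87}
W.~Zielonka.
Notes on finite asynchronous automata.
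{\em RAIRO Theor. Inform. Appl.}, 21:99--135, 1987.

\end{thebibliography}

\end{document}
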